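\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thmt}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{cort}{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\id}{\operatorname{id}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Nat}{\operatorname{Nat}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\TRep}{\operatorname{2\mathcal{R}ep}}
\newcommand{\Gerbes}{\operatorname{\mathcal{G}erbes}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Y}{\mathfrak{Y}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dm}{\diamond}
\newcommand{\rsa}{\rightsquigarrow}
\newcommand{\br}[1]{\langle #1 \rangle}

\begin{document}

\title{A short proof that 2-characters are geometric characters}
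\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bartlett proved that the 2-character of a unitary 2-representation of a finite group is unitarily and naturally isomorphic to the geometric character of an equivariant gerbe, and deduced that the complexified 2-character is unitarily fully faithful. We give a short proof of both statements. The group actions involved become conjugation in a single category, and one trace identity removes the adjoint functors from the problem. The functoriality of the 2-character is then a consequence of the comparison, where previously it had to be established first.
\end{abstract}

\section*{Introduction}
The character of a permutation representation counts fixed points. This paper concerns a theorem of Bartlett \cite{B} which says something similar one categorical level higher. Our aim is to prove it using only the semisimplicity of 2-Hilbert spaces and elementary linear algebra.

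\subsubsection*{2-characters and geometric characters}
A {\em unitary 2-representation} $\alpha$ of a finite group $G$ is a coherent unitary action of $G$ on a 2-Hilbert space. There are two ways to obtain from it a conjugation equivariant vector bundle over $G$. The first is the {\em 2-character} $\chi_\alpha$, introduced independently in \cite{B} and \cite{GK}, whose fiber at $x$ is $\Nat(\id,\alpha_x)$. For the second, one {\em marks} the 2-Hilbert space by choosing its simple objects. These form a $G$-set carrying an {\em equivariant gerbe} $\X_\alpha$. The gerbe determines a line over each fixed point of $x$, and the sum of these lines is the fiber of the {\em geometric character} $\ch(\X_\alpha)$.

Both constructions also apply to morphisms, and this is where the difficulty lies. The 2-character of a morphism is built from a suitably normalized two-sided adjoint functor, whereas the geometric character of a morphism is a matrix of ordinary traces.

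\subsubsection*{Main result}
Square brackets denote homotopy categories, and the subscript $m$ stands for `marked'.

\begin{thmt}[Bartlett]
In the triangle of functors
\[
\xymatrix @C=0.1in{[\TRep_m(G)] \ar[dr]_{\chi} \ar[rr]^{\alpha \mapsto \X_\alpha} && [\Gerbes(G)] \ar[dl]^{\ch} \\ & \Hilb_G(G)}
\]
the top arrow is an equivalence, and there are unitary isomorphisms $\chi_\alpha \cong \ch(\X_\alpha)$ which are natural in $\alpha$.
\end{thmt}

\begin{cort}[Bartlett]
The functor $\chi_\C \colon [\TRep(G)]_\C \to \Hilb_G(G)$ is a unitary isomorphism on each hom-space.
\end{cort}

\subsubsection*{The idea of the proof}
We rely on two observations. Firstly, the composition law of $\X_\alpha$ makes sense for {\em all} objects of the 2-Hilbert space. In the resulting category, the action of $G$ on $\chi_\alpha$ and the vector bundle attached to a morphism are both given by conjugation. Secondly, a matrix element of $\chi(\sigma)$ involves the adjoint of $\sigma$ only inside a trace, from which it can be eliminated (Lemma \ref{trace}).

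Neither observation requires us to know that $\chi$ is a functor. We can therefore compare the bare formulas for $\chi$ with those for $\ch$, and import every formal property from the geometric side, where it is a property of matrix traces.

\subsubsection*{Comparison with previous work}
The statements, the definitions and the plan of comparing matrix elements come from \cite{B}; see also the thesis \cite{Bthesis}. The proof in \cite{B} develops a string diagram calculus, uses the axioms of an even-handed structure on the 2-category of 2-Hilbert spaces, lifts two-sided adjunctions to $\TRep(G)$, proves diagrammatically that $\chi$ is well defined and functorial, and then expands the adjunctions in bases. None of these steps occurs here, and no result of \cite{B} is assumed.

The corollary is obtained in \cite{B} from Willerton's theorem on twisted characters of groupoids \cite[Thm 11]{W}. We prove what is needed directly, by a variant of the classical argument with the regular representation \cite[Ch.~2]{Serre}. The category in which we conjugate is the usual Grothendieck construction \cite{SGA}, and the dictionary in Section \ref{dict} is a form of the known classification of 2-representations \cite{E,O,B}.

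Our trace identity belongs to a familiar family. It is a semisimple relative of the Cardy condition of C\u{a}ld\u{a}raru and Willerton \cite{CW}, and of the spherical property of 2-Hilbert spaces in \cite{CFHPS}; for the relation between traces and adjoints see also \cite[\S5]{CM}. Ponto and Wheeler \cite{PW} treat 2-characters through bicategorical traces and compute the blocks of such traces for 2-vector spaces. Orthogonality relations for 2-characters appear in \cite{Ga,HXZ}. Our contribution is the shorter route to Bartlett's theorem.

\subsubsection*{Overview of paper}
In Section \ref{reps} we recall unitary 2-representations and prove the trace identity, and in Section \ref{chars} we record the formulas defining the 2-character. Section \ref{gerbes} deals with gerbes and their geometric characters, and Section \ref{dict} relates them to 2-representations. The theorem and its corollary are proved in Section \ref{main}.

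\section{Unitary 2-representations}\label{reps}
In this section we fix our notation and prove the one fact about adjoint functors that we will use. Hilbert spaces are finite-dimensional, inner products are antilinear in the first variable, and $\Tr$ is the ordinary trace of an operator.

\subsection{2-Hilbert spaces}
A {\em 2-Hilbert space} is an abelian category $H$ enriched in Hilbert spaces, with antilinear maps $* \colon \Hom(a,b) \to \Hom(b,a)$ satisfying $f^{**}=f$, $(fg)^*=g^*f^*$ and $(fg,h)=(g,f^*h)=(f,hg^*)$. We assume that there are finitely many isomorphism classes of simple objects. A {\em marking} is a choice of representatives $e_i$, $i \in X$, and we put $k_i=(\id_{e_i},\id_{e_i})$.

We quote the following from Baez \cite{Baez}. Every object is an orthogonal direct sum of copies of the $e_i$, with $\Hom(e_i,e_j)=\delta_{ij}\C$; isomorphic objects are unitarily isomorphic; and every linear $*$-functor has a right adjoint. The first fact has two immediate consequences.
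\begin{itemize}
\item[(S1)] Morphisms $a \to b$ correspond, by postcomposition, to families of linear maps $\Hom(e_i,a) \to \Hom(e_i,b)$.
\item[(S2)] Linear $*$-functors can be prescribed arbitrarily on the $e_i$. Natural transformations between them correspond to families of components at the $e_i$.
\end{itemize}
In both correspondences, unitaries correspond to families of unitaries.

For $h \colon a \to a$ put $\tr(h)=(\id_a,h)$. The axioms give $(f,f')=\tr(f^*f')$ and $\tr(ff')=\tr(f'f)$. Writing $a$ as a sum of simple objects, we get
\begin{equation}\label{tr}
\tr(h)=\sum_i k_i \Tr\bigl(h \circ - \text{ on } \Hom(e_i,a)\bigr).
\end{equation}

\subsection{The 2-category of unitary 2-representations}
A {\em unitary 2-representation} $\alpha$ of $G$ on $H$ consists of linear $*$-functors $\alpha_g \colon H \to H$ which are unitary on hom-sets, and unitary natural isomorphisms $\phi(h,g) \colon \alpha_h\alpha_g \Rightarrow \alpha_{hg}$ and $\phi(1) \colon \id \Rightarrow \alpha_1$, such that
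\begin{equation}\label{rep}
\begin{gathered}
\phi(lh,g)_a\,\phi(l,h)_{\alpha_g a}=\phi(l,hg)_a\,\alpha_l(\phi(h,g)_a),\\
\phi(g,1)_a\,\alpha_g(\phi(1)_a)=\id=\phi(1,g)_a\,\phi(1)_{\alpha_g a}.
\end{gathered}
\end{equation}
We use the same letter $\phi$ for all 2-representations. A {\em morphism} $\sigma \colon \alpha \to \beta$ is a linear $*$-functor together with unitary natural isomorphisms $\sigma(g) \colon \beta_g\sigma \Rightarrow \sigma\alpha_g$ such that
\begin{equation}\label{mor}
\begin{gathered}
\sigma(hg)_a\,\phi(h,g)_{\sigma a}=\sigma(\phi(h,g)_a)\,\sigma(h)_{\alpha_g a}\,\beta_h(\sigma(g)_a),\\
\sigma(1)_a\,\phi(1)_{\sigma a}=\sigma(\phi(1)_a).
\end{gathered}
\end{equation}
Morphisms compose by the rule $(\sigma'\sigma)(g)_a=\sigma'(\sigma(g)_a)\,\sigma'(g)_{\sigma a}$. A {\em 2-morphism} $t \colon \sigma \Rightarrow \rho$ is a natural transformation with $t_{\alpha_g a}\,\sigma(g)_a=\rho(g)_a\,\beta_g(t_a)$. This defines $\TRep(G)$. In $\TRep_m(G)$ the objects also carry markings, which the morphisms ignore. We write $e_i$ for the marked objects of $\alpha$ and $e_\mu$ for those of $\beta$.

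The {\em homotopy category} $[\TRep(G)]$ has isomorphism classes of morphisms as its arrows. The hom-spaces of $[\TRep(G)]_\C$ are the complexified Grothendieck groups of the hom-categories, with inner product $([\sigma],[\rho])=\dim\Hom(\sigma,\rho)$. The same notation will apply to gerbes.

\subsection{The trace identity}
Let $\sigma \colon H \to H'$ be a linear $*$-functor. Choose any right adjoint $\sigma^\vee$, with adjunction isomorphisms and counit
\[
J \colon \Hom(\sigma a,b) \to \Hom(a,\sigma^\vee b), \qquad \epsilon_b=J^{-1}(\id) \colon \sigma\sigma^\vee b \to b .
\]
The {\em even-handed} rule of \cite[\S2.5]{B} makes $\sigma^\vee$ into a left adjoint by means of $*\,J^\dagger\,*$, where $J^\dagger$ is the Hilbert space adjoint of $J$. (This map is the transpose of $J$ for the pairings $\tr(ff')$, so it is natural because $J$ is.) Its unit is $n_b=(J^\dagger \id)^* \colon b \to \sigma\sigma^\vee b$. Hence for every $f \colon \sigma\sigma^\vee b \to b$ we have
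\begin{equation}\label{even}
\tr(f\,n_b)=(n_b^*,f)=(\id,Jf)=\tr(Jf).
\end{equation}

\begin{lem}\label{trace}
For every natural transformation $S \colon \sigma \Rightarrow \sigma$ and every $b \in H'$,
\[
\tr(\epsilon_b\,S_{\sigma^\vee b}\,n_b)=\sum_i k_i \Tr\bigl(- \circ S_{e_i} \text{ on } \Hom(\sigma e_i,b)\bigr).
\]
\end{lem}
\begin{proof}
By \eqref{even} the left side is $\tr(h)$, where $h=J(\epsilon_b S_{\sigma^\vee b})$. For $f \colon e_i \to \sigma^\vee b$,
\[
J^{-1}(hf)=\epsilon_b\,S_{\sigma^\vee b}\,\sigma(f)=\epsilon_b\,\sigma(f)\,S_{e_i}=J^{-1}(f)\,S_{e_i}.
\]
So $J$ identifies the operator $- \circ S_{e_i}$ with $h \circ -$. Now apply \eqref{tr}.
\end{proof}

\section{2-characters}\label{chars}
In this section we write down the 2-character as a list of formulas. Nothing needs to be verified about them yet.

An object of $\Hilb_G(G)$ is a family of Hilbert spaces $V_x$, $x \in G$, with an action of $G$ by unitary maps $g \colon V_x \to V_{gxg^{-1}}$. Morphisms are equivariant families of linear maps. Integration over the conjugation groupoid gives them the inner product $(\Phi,\Psi)=\frac{1}{|G|}\sum_x \Tr(\Phi_x^*\Psi_x)$.

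The {\em 2-character} of $\alpha$ has fibers
\[
\chi_\alpha(x)=\Nat(\id,\alpha_x), \qquad \br{\theta,\theta'}=\sum_i k_i\,(\theta_{e_i},\theta'_{e_i}).
\]
The inner product does not depend on the marking, since any two markings are unitarily isomorphic. An element $g$ sends $\theta \in \chi_\alpha(x)$ to the element of $\chi_\alpha(gxg^{-1})$ with components
\begin{equation}\label{act}
(g\cdot\theta)_b=\phi(gx,g^{-1})_b\,\phi(g,x)_a\,\alpha_g(\theta_a)\,\phi(g,g^{-1})_b^*\,\phi(1)_b, \qquad a=\alpha_{g^{-1}}b.
\end{equation}
For a morphism $\sigma \colon \alpha \to \beta$, the map $\chi(\sigma)_x \colon \chi_\alpha(x) \to \chi_\beta(x)$ is given by
\begin{equation}\label{chimor}
(\chi(\sigma)_x\theta)_b=\beta_x(\epsilon_b)\,\sigma(x)^*_{\sigma^\vee b}\,\sigma(\theta_{\sigma^\vee b})\,n_b .
\end{equation}
These are the string diagrams of \cite[\S3]{B} written in components, as in \cite[\S7]{B}.

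\section{Equivariant gerbes and their geometric characters}\label{gerbes}
In this section we recall the geometric side of the theorem, and show that the geometric character is a functor which becomes unitarily fully faithful after complexification.

\subsection{The 2-category of gerbes}
An {\em equivariant gerbe} over a finite $G$-set $X$ is a central extension $\X$ of the action groupoid by $U(1)$. Thus $\X$ is a groupoid with object set $X$, and each arrow has a {\em degree} in $G$ which is multiplicative under composition. The arrows of degree $g$ out of $i$ end at $gi$ and form a $U(1)$-torsor, and composition is $U(1)$-equivariant in each variable. Our gerbes carry a {\em metric}, that is, a $G$-invariant family of numbers $k_i>0$. A {\em loop} is an arrow from an object to itself.

A {\em bundle} over $\X$ is a functor $E \colon \X \to \Hilb$ taking arrows to unitary maps, with $E(\lambda w)=\lambda E(w)$ for $\lambda \in U(1)$. Maps of bundles are natural transformations. Taking orthogonal complements shows that every bundle is a sum of irreducible ones.

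The gerbe $\X' \otimes \overline{\X}$ lies over $X' \times X$. Its arrows are symbols $v \otimes u$, where $v \in \X'$ and $u \in \X$ have the same degree, subject to $\lambda(v \otimes u)=\lambda v \otimes u=v \otimes \bar\lambda u$. In the 2-category $\Gerbes(G)$, the hom-category from $\X$ to $\X'$ is the category of bundles over $\X' \otimes \overline{\X}$. Composition is given by
\[
(E' \circ E)_{\kappa,i}=\bigoplus_{\mu \in X'} E'_{\kappa,\mu} \otimes E_{\mu,i},
\]
where $v' \otimes u$ acts on the summand $\mu$ by $E'(v' \otimes v) \otimes E(v \otimes u)$, for any $v$ out of $\mu$ of the same degree. (In \cite{B} the inner products on the summands are rescaled using the metric, which does not affect the isomorphism class.) The identity morphism has fiber $\C$ on the diagonal and $0$ elsewhere, with each $u \otimes u$ acting as $1$.

\subsection{The geometric character}
If $xi=i$, the loops of degree $x$ at $i$ form the unit circle of a hermitian line. These lines make up the {\em transgression} of $\X$. The {\em geometric character} is its push-forward to $G$: the fiber $\ch(\X)_x$ is the direct sum of the lines over the fixed points of $x$, with the $i$th inner product multiplied by $k_i$.

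Each loop $u$ of degree $x$ at $i$ therefore gives a unit vector $\psi_u=k_i^{-1/2}u \in \ch(\X)_x$. Choosing one such loop at each fixed point gives an orthonormal basis. The action of $G$, and the effect of a morphism $E \colon \X \to \X'$, are defined by
\begin{equation}\label{ch}
g\cdot\psi_u=\psi_{vuv^{-1}}, \qquad \br{\psi_{u'},\ch(E)_x\psi_u}=\overline{\Tr E(u' \otimes u)},
\end{equation}
where $v$ is any arrow of degree $g$ out of $i$.

\begin{prop}\label{chprop}
These formulas define a functor $\ch \colon [\Gerbes(G)] \to \Hilb_G(G)$. It extends linearly to $[\Gerbes(G)]_\C$, where it is a unitary isomorphism on each hom-space.
\end{prop}
\begin{proof}
{\em Functoriality.} Traces are invariant under conjugation, so $\ch(E)$ is equivariant and depends only on the isomorphism class of $E$. It is additive in $E$, and it is the identity when $E$ is. A loop $u'' \otimes u$ of degree $x$ sends the summand $\mu$ of $E' \circ E$ to the summand $x\mu$. Choosing a loop $u'_\mu$ of degree $x$ at each fixed point $\mu$, we get
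\[
\Tr (E' \circ E)(u'' \otimes u)=\sum_{x\mu=\mu}\Tr E'(u'' \otimes u'_\mu)\,\Tr E(u'_\mu \otimes u),
\]
which is the rule for multiplying matrices.

{\em Isometry.} Put $\Y=\X' \otimes \overline{\X}$. Sums over loops will contain one loop from each $U(1)$-orbit; the summands will not depend on the choice. For bundles $E,F$ over $\Y$, the formula $f \mapsto E(w)fF(w)^{-1}$ depends only on the source and degree of $w$. It therefore defines an ordinary representation of $G$ on $\bigoplus_p \Hom(F_p,E_p)$, whose invariants are the bundle maps. Averaging its character gives
\[
\dim\Hom(E,F)=\dim\Hom(F,E)=\frac{1}{|G|}\sum_{\text{loops } w}\Tr E(w)\,\overline{\Tr F(w)}=(\ch(E),\ch(F)).
\]
The irreducible bundles are an orthonormal basis of the complexified Grothendieck group, so this also proves injectivity.

{\em Surjectivity.} A morphism $\Phi \colon \ch(\X) \to \ch(\X')$ is determined by the function $\xi(u' \otimes u)=\br{\Phi_x\psi_u,\psi_{u'}}$ on the loops of $\Y$. This function is invariant under conjugation and satisfies $\xi(\lambda w)=\lambda\xi(w)$. By \eqref{ch}, it suffices to write $\xi$ as a linear combination of functions $w \mapsto \Tr E(w)$.

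Let $R$ be the regular bundle. Its fiber $R_p$ is spanned by unit vectors $[z]$, for $z$ an arrow of $\Y$ ending at $p$, where $[\lambda z]=\lambda[z]$ and arrows of different degrees are orthogonal. So $\dim R_p=|G|$. The action is $R(w)[z]=[wz]$, and it commutes with the operator
\[
T[z]=\sum_y \xi(y)\,[zy^{-1}],
\]
where $y$ runs over the loops at the source of $z$. If $w$ is a loop at $p$, the only term of $R(w)T[z]$ proportional to $[z]$ comes from $y=z^{-1}wz$, and its coefficient is $\xi(y)=\xi(w)$. Hence $\Tr(R(w)T)=|G|\,\xi(w)$ on $R_p$.

The generalized eigenspaces $R^\zeta$ of $T$ are subbundles of $R$. On $R^\zeta_p$ the operator $R(w)(T-\zeta)$ is nilpotent, so it has trace zero. Therefore
\[
\xi(w)=\frac{1}{|G|}\sum_\zeta \zeta\,\Tr R^\zeta(w). \qedhere
\]
\end{proof}

\section{From 2-representations to gerbes}\label{dict}
In this section we construct the top arrow of the triangle and prove that it is an equivalence. We begin with the category in which our calculations take place.

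\subsection{The Grothendieck construction}
Let $\alpha$ act on $H$. An {\em arrow $v \colon a \rsa b$ of degree $g$} is a morphism $v \colon b \to \alpha_g a$ in $H$. Its composite with $v' \colon b \rsa c$ of degree $h$ is
\[
v' \dm v=\phi(h,g)_a\,\alpha_h(v)\,v'.
\]
By \eqref{rep} and the naturality of $\phi$, this law is associative with identities $\phi(1)_a$. A unitary $v$ has the unitary left inverse $\alpha_{g^{-1}}(v)^*\phi(g^{-1},g)_a^*\phi(1)_a$, so the unitary arrows form a groupoid. From now on the exponent $-1$ on an arrow refers to $\dm$.

The arrows $a \rsa b$ of degree $1$ are those of the form $f^\circ=\phi(1)_a f$ with $f \colon b \to a$. For $v$ of degree $g$, the unit axioms give
\begin{equation}\label{deg1}
v \dm f^\circ=\alpha_g(f)\,v, \qquad f^\circ \dm v=v\,f
\end{equation}
whenever the composites are defined.

Now suppose that $H$ is marked. Each $\alpha_g$ is an equivalence, so $\alpha_g e_i \cong e_{gi}$ for an action of $G$ on $X$. Since $\alpha_g$ is unitary on hom-sets, $k_{gi}=k_i$. The {\em gerbe} $\X_\alpha$ is the groupoid of unitary arrows between the $e_i$, with metric $(k_i)$.

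Consider a linear $*$-functor $\sigma$ with unitary natural isomorphisms $\sigma(g) \colon \beta_g\sigma \Rightarrow \sigma\alpha_g$, not yet assumed to satisfy \eqref{mor}. For $u \colon a \rsa b$ of degree $g$, put
\[
\hat\sigma(u)=\sigma(g)_a^*\,\sigma(u) \colon \sigma a \rsa \sigma b .
\]

\begin{lem}\label{hat}
If \eqref{mor} holds, then $\hat\sigma$ is a functor and $\hat\sigma(f^\circ)=\sigma(f)^\circ$. Conversely, if $\hat\sigma$ preserves composition of arrows in $\X_\alpha$, then \eqref{mor} holds.
\end{lem}
\begin{proof}
For $u'$ of degree $h$, the naturality of $\sigma(h)$ gives
\begin{align*}
\hat\sigma(u') \dm \hat\sigma(u)&=\bigl[\phi(h,g)_{\sigma a}\,\beta_h(\sigma(g)_a)^*\,\sigma(h)^*_{\alpha_g a}\bigr]\,\sigma(\alpha_h(u)u'),\\
\hat\sigma(u' \dm u)&=\bigl[\sigma(hg)_a^*\,\sigma(\phi(h,g)_a)\bigr]\,\sigma(\alpha_h(u)u').
\end{align*}
The first equation of \eqref{mor} says that the brackets agree. The second says that $\hat\sigma$ preserves identities, and gives the formula for $\hat\sigma(f^\circ)$. For the converse, take $u,u'$ in $\X_\alpha$ and cancel the last factor. This gives the first equation at $a=e_i$. The second follows because an invertible idempotent is an identity. By (S2), both equations then hold at every object.
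\end{proof}

\subsection{The equivalence}
For $\sigma$ as above put $\br{\sigma}_{\mu,i}=\Hom(e_\mu,\sigma e_i)$. For arrows $v \in \X_\beta$ out of $\mu$ and $u \in \X_\alpha$ out of $i$, both of degree $g$, define
\begin{equation}\label{bundle}
\br{\sigma}(v \otimes u)f=\sigma(u)^*\,\sigma(g)_{e_i}\,\beta_g(f)\,v=\hat\sigma(u)^*\,\beta_g(f)\,v.
\end{equation}
By \eqref{deg1}, this is a conjugation:
\begin{equation}\label{conj}
\bigl(\br{\sigma}(v \otimes u)f\bigr)^\circ=v \dm f^\circ \dm \hat\sigma(u)^{-1}.
\end{equation}

\begin{prop}\label{equiv}
The assignment $\sigma \mapsto \br{\sigma}$ gives linear equivalences $\Hom(\alpha,\beta) \to \Hom(\X_\alpha,\X_\beta)$, and these define an equivalence $[\TRep_m(G)] \to [\Gerbes(G)]$.
\end{prop}
\begin{proof}
{\em Morphisms.} Fix the functor $\sigma$. The map $f \mapsto \beta_g(f)v$ is a unitary isomorphism from $\Hom(e_\mu,\sigma e_i)$ to $\Hom(e_{g\mu},\beta_g\sigma e_i)$. So by (S1) and (S2), formula \eqref{bundle} is a bijection between families $\sigma(g)$ of unitary natural isomorphisms and families $E(w)$ of unitary maps between the fibers with $E(\lambda w)=\lambda E(w)$.

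By \eqref{conj} and (S1), the maps $E(w)$ preserve composition exactly when $\hat\sigma$ does so on $\X_\alpha$. By Lemma \ref{hat}, this happens exactly when $\sigma$ is a morphism. The fibers can be given any dimensions by (S2), so every bundle is isomorphic to some $\br{\sigma}$.

{\em 2-morphisms.} By (S1) and (S2), a natural transformation $t \colon \sigma \Rightarrow \rho$ amounts to a family of linear maps $\br{\sigma}_{\mu,i} \to \br{\rho}_{\mu,i}$. Applying $v \otimes u$ and $t$ to $f$ in the two possible orders gives
\[
\rho(u)^*\bigl[t_{\alpha_g e_i}\,\sigma(g)_{e_i}\bigr]\beta_g(f)\,v \qquad\text{and}\qquad \rho(u)^*\bigl[\rho(g)_{e_i}\,\beta_g(t_{e_i})\bigr]\beta_g(f)\,v .
\]
So the family is a bundle map exactly when $t$ is a 2-morphism.

{\em Composition.} By \eqref{conj}, $\br{\id}$ is isomorphic to the identity morphism. Decomposing $\sigma e_i$ into simple objects shows that $f' \otimes f \mapsto \sigma'(f)f'$ is a fiberwise isomorphism $\br{\sigma'} \circ \br{\sigma} \to \br{\sigma'\sigma}$. We have $(\sigma'(f)f')^\circ=f'^\circ \dm \hat\sigma'(f^\circ)$ and $\widehat{\sigma'\sigma}=\hat\sigma'\hat\sigma$. So this isomorphism is equivariant, by \eqref{conj} and the identity
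\[
v' \dm f'^\circ \dm \hat\sigma'(f^\circ) \dm \hat\sigma'(\hat\sigma(u))^{-1}
=\bigl(v' \dm f'^\circ \dm \hat\sigma'(v)^{-1}\bigr) \dm \hat\sigma'\bigl(v \dm f^\circ \dm \hat\sigma(u)^{-1}\bigr).
\]

{\em Objects.} Given $\X$, choose an arrow $s(g,i)$ of each degree $g$ out of each $i$, with $s(1,i)$ the identity. Write $s(h,gi)s(g,i)=c_i(h,g)\,s(hg,i)$. Let $H$ be the category of $X$-graded Hilbert spaces, with $(f,f')=\sum_i k_i\Tr(f_i^*f'_i)$ and with $e_i$ the space $\C$ in degree $i$. Put $(\alpha_g a)_{gi}=a_i$ and $\phi(1)=\id$, and let $\phi(h,g)$ act on $a_i$ by $c_i(h,g)$.

The category axioms for $\X$ give \eqref{rep}. The identity maps $e_{gi} \to \alpha_g e_i$ compose in $\X_\alpha$ just as the $s(g,i)$ do in $\X$, so there is an isomorphism of gerbes $m \colon \X \to \X_\alpha$. It yields an invertible arrow of $[\Gerbes(G)]$, namely the bundle with fiber $\C$ on the diagonal on which each $m(u) \otimes u$ acts as $1$.
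\end{proof}

\section{Comparing the two characters}\label{main}
In this section we prove the main result. What remains is to evaluate \eqref{act} and \eqref{chimor} in an orthonormal basis.

\begin{thm}\label{mainthm}
Formulas \eqref{act} and \eqref{chimor} define a functor $\chi \colon [\TRep_m(G)] \to \Hilb_G(G)$ which is independent of the choices of adjoints. There are unitary isomorphisms $\gamma_\alpha \colon \chi_\alpha \to \ch(\X_\alpha)$ such that
\[
\gamma_\beta\,\chi(\sigma)=\ch(\br{\sigma})\,\gamma_\alpha
\]
for every morphism $\sigma \colon \alpha \to \beta$.
\end{thm}

Together with Proposition \ref{equiv}, this is the theorem of the introduction. Every 2-representation can be marked, and $\chi$ does not involve the marking. So Propositions \ref{chprop} and \ref{equiv} also give the following.

\begin{cor}
The functor $\chi_\C \colon [\TRep(G)]_\C \to \Hilb_G(G)$ is unitarily fully faithful.
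\end{cor}

We now prove Theorem \ref{mainthm}.

\subsubsection*{The isomorphisms}
For a loop $u \in \X_\alpha$ of degree $x$ at $i$, let $\theta^u \in \chi_\alpha(x)$ have component $u/k_i$ at $e_i$ and zero at the other marked objects. It is a unit vector, since $(u,u)=k_i$. The space $\Hom(e_i,\alpha_x e_i)$ is a line if $xi=i$ and is zero otherwise. So by (S2), choosing one loop at each fixed point of $x$ gives an orthonormal basis of $\chi_\alpha(x)$. Thus
\[
\gamma_\alpha(\theta^u)=\psi_u
\]
defines a unitary isomorphism on each fiber. It is the same map as in \cite[\S7]{B}.

\subsubsection*{Equivariance}
Regard the components of $\theta \in \chi_\alpha(x)$ as arrows $\theta_a \colon a \rsa a$ of degree $x$. By \eqref{deg1}, the naturality of $\theta$ says that they commute with all arrows of degree $1$.

In \eqref{act}, the last two factors form a unitary arrow $d=\phi(g,g^{-1})_b^*\phi(1)_b \colon a \rsa b$ of degree $g$. Its inverse is $\id_a \colon a \to \alpha_{g^{-1}}b$, regarded as an arrow $b \rsa a$ of degree $g^{-1}$. So \eqref{act} reads
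\[
(g\cdot\theta)_b=d \dm \theta_a \dm d^{-1}.
\]
Take $b=e_{gj}$, and let $v \in \X_\alpha$ be an arrow of degree $g$ out of $j$. Then $d^{-1} \dm v$ has degree $1$ and so commutes with $\theta$. This gives $(g\cdot\theta)_{e_{gj}}=v \dm \theta_{e_j} \dm v^{-1}$. Since the metric is invariant, $g\cdot\theta^u=\theta^{v \dm u \dm v^{-1}}$, in agreement with \eqref{ch}. Hence $\chi_\alpha$ is an object of $\Hilb_G(G)$ and $\gamma_\alpha$ is equivariant.

\subsubsection*{Naturality}
Let $u \in \X_\alpha$ and $u' \in \X_\beta$ be loops of degree $x$ at $i$ and $\mu$. Put $\theta=\theta^u$, $\omega=\theta^{u'}$ and $b=e_\mu$, and define $S \colon \sigma \Rightarrow \sigma$ by
\[
S_a=\omega_{\sigma a}^*\,\sigma(x)_a^*\,\sigma(\theta_a).
\]
This vanishes at every marked object except possibly $e_i$. The naturality of $\omega^*$ gives $\omega_b^*\,\beta_x(\epsilon_b)=\epsilon_b\,\omega^*_{\sigma\sigma^\vee b}$. So by \eqref{chimor} and Lemma \ref{trace},
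\[
\br{\omega,\chi(\sigma)_x\theta}=k_\mu \tr(\epsilon_b\,S_{\sigma^\vee b}\,n_b)=k_\mu k_i \Tr\bigl(- \circ S_{e_i} \text{ on } \Hom(\sigma e_i,e_\mu)\bigr).
\]
The antilinear bijection $*$ carries this operator to $S_{e_i}^* \circ -$ on $\Hom(e_\mu,\sigma e_i)$, and conjugates its trace. For $f \colon e_\mu \to \sigma e_i$, the naturality of $\omega$ and \eqref{bundle} give
\[
k_\mu k_i\,S_{e_i}^*f=\sigma(u)^*\,\sigma(x)_{e_i}\,\beta_x(f)\,u'=\br{\sigma}(u' \otimes u)f .
\]
Therefore
\[
\br{\theta^{u'},\chi(\sigma)_x\theta^u}=\overline{\Tr\,\br{\sigma}(u' \otimes u)},
\]
which is the matrix element of $\ch(\br{\sigma})$ in \eqref{ch}.

We have shown that $\chi(\sigma)=\gamma_\beta^{-1}\ch(\br{\sigma})\gamma_\alpha$. The right side does not involve the chosen adjoint. By Propositions \ref{chprop} and \ref{equiv}, it is equivariant, depends only on the isomorphism class of $\sigma$, and respects composition and identities. The same is therefore true of $\chi(\sigma)$, and the theorem follows. \hfill$\square$

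\end{document}
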